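\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Form factors of descendant operators:\\ Reflection relations from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the Feigin--Lashkevich reflection property for form factors of descendant operators in the sinh-Gordon model and in the breather sector of the sine-Gordon model. By counting partitions we show that the chiral form factors of a given level exhaust the solutions of three reflection invariant linear conditions. This produces the reflection map. Adding particles at the roots of $Q(y)=\mathrm{const}$, with $Q$ an odd polynomial, extends the result to both chiralities. No free field representation is needed. We also show that the Wick contractions between the chiralities, which are present in the original proof but not in the original statement, cannot be omitted.
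\end{abstract}

\section{Introduction}

The reflection relations of the Liouville theory~\cite{ZZ} identify the fields $\ee^{\ii\alpha\varphi}$ and $\ee^{\ii(2\alpha_0-\alpha)\varphi}$ together with their descendants. They are expected to survive in the sinh-Gordon model~\cite{FFLZZ}. Building on~\cite{Luk,BK}, Feigin and Lashkevich~\cite{FL} labelled the form factors of descendants by elements of a commutative algebra and established the reflection relations for them.

Their proof starts from a recurrent relation for the exponential fields. The form factors are then written as matrix elements of a current made of two free bosons. A second current is introduced, and the two currents are shown to generate the two-boson Fock module. Finally, the descendants are cut out of this module by constraints, which are checked to respect the reflection. The same scheme was used for the affine Toda and Bullough--Dodd models~\cite{AL,Al}, and we know of no shorter published proof. The fermionic basis~\cite{JMS,NS} approaches the reflection relations through a different labelling of the descendants.

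Here we obtain the reflection map by describing the space of chiral form factors in terms that do not distinguish the two fields. The tool is the counting of kernel solutions of the residue equation, familiar from~\cite{KM,Kou,DN}. The point is that the one-particle cluster condition reduces this count to exactly the number of partitions of the level. The exponential fields are the case of level zero and need no separate treatment.

For two chiralities we use the idea of Fateev, Postnikov and Pugai~\cite{FPP}, also used in~\cite{FL}, that descendants arise from expansions at large rapidities. The closest precedent for our version is due to Lashkevich and Pugai~\cite{LP16}. For the complex sinh-Gordon model they announced that conditions on the power sums of the arguments of the currents, including auxiliary ones, select the descendants. In the present model a condition of this kind can be met by ordinary particles alone, and the argument reduces to Taylor's formula. From~\cite{FL} we also take the calculation of the residue and the use of the limit $a\to-\ii\infty$. Both are reproduced below, so that the proof relies on definitions only.

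\section{Form factors of descendant operators}

\subsection{The functions $J^g_a$}

We recall the construction of~\cite{FL}. The coupling constant is $\beta^2=2p/(p+1)$, and the field $\ee^{\ii\alpha\varphi}$ is labelled by $a=(\alpha-\alpha_0)/2\alpha_0$, where $\alpha_0=1/\beta-\beta/2$. Thus the reflection is $a\to-a$. Put
\begin{equation}
\rho=\ee^{\ii\pi a},\qquad\omega=\ee^{\ii\pi p},\qquad
f(x)=\frac{(x+\omega)(x-\omega^{-1})}{x^2-1}=1+\frac{2\ii\sin\pi p}{x-x^{-1}}.
\label{fdef}
\end{equation}
Note that $f(-x)=f(1/x)$ and $f(0)=f(\infty)=1$.

Let $\cA=\mathbb C[c_{-1},c_{-2},\ldots]=\bigoplus_n\cA_n$, where $c_{-m}$ has level~$m$. The dimension of $\cA_n$ is the number of partitions of~$n$. A generator $c_{-m}$ is called even or odd according to the parity of~$m$. Let $\bar\cA$ be a second copy of $\cA$, and let $h\mapsto\bar h$ be the isomorphism $c_{-m}\mapsto\bar c_{-m}$.

For $X=(x_1,\ldots,x_N)$ and $\sigma\in\{\pm1\}^N$ define an algebra homomorphism $g\mapsto P^g(X,\sigma)$ on $\cA\otimes\bar\cA$ by
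\begin{equation}
P^{c_{-m}}(X,\sigma)=\sum_i\sigma_i^{m+1}x_i^m,\qquad
P^{\bar c_{-m}}(X,\sigma)=\sum_i(-\sigma_i)^{m+1}x_i^{-m},
\label{Pdef}
\end{equation}
and set
\begin{equation}
J^g_a(X)=\sum_\sigma w_a(X,\sigma)P^g(X,\sigma),\qquad
w_a(X,\sigma)=\rho^{\sigma_1+\cdots+\sigma_N}\prod_{\sigma_i=1,\ \sigma_j=-1}f(x_i/x_j).
\label{Jdef}
\end{equation}
The indices with $\sigma_i=\pm1$ form the sets $I_\mp$ of~\cite{FL}. The form factor $f^g_a(\theta_1,\ldots,\theta_N)$ is $J^g_a(\ee^{\theta_1},\ldots,\ee^{\theta_N})$ times a factor independent of $a$ and~$g$, so we work with $J^g_a$ throughout. Without arguments, $J^g_a$ stands for the whole sequence $N=0,1,2,\ldots$

The substitution $\sigma\to-\sigma$ in (\ref{Jdef}) gives
\begin{equation}
J^{\bar h}_a(x_1,\ldots,x_N)=J^h_{-a}(x_1^{-1},\ldots,x_N^{-1}),\qquad h\in\cA.
\label{inversion}
\end{equation}

\subsection{The functions $\tJ^g_a$}

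Taking the logarithm of (\ref{fdef}), we find
\begin{equation}
f(1/z)=f(-z)=\exp\sum_{m\ge1}2b_mz^m,\qquad
b_m=\frac1m\times\begin{cases}\ii\sin\pi pm,&m\text{ odd},\\ 2\sin^2(\pi pm/2),&m\text{ even}.\end{cases}
\label{bdef}
\end{equation}
For irrational $p$ all $b_m$ are nonzero, and we put
\begin{equation}
\tJ^g_a=J_a^{\ee^\Omega g},\qquad
\Omega=\sum_{m\text{ even}}\frac1{b_m}\,\frac{\partial^2}{\partial c_{-m}\,\partial\bar c_{-m}}.
\label{tJdef}
\end{equation}
This is the Wick formula for the functions $\tJ$ of \cite[Sec.~5]{FL}, where the contraction $1/b_m$ is written as $-2m/A^+_m$. Clearly $\tJ^h_a=J^h_a$ and $\tJ^{\bar h}_a=J^{\bar h}_a$ for $h\in\cA$.

For odd $m$ the sums (\ref{Pdef}) do not depend on~$\sigma$. With the notation $S_m(X)=\sum_ix_i^m$ we therefore have
\begin{equation}
\tJ^{g\bar c_{-m}}_a(X)=S_{-m}(X)\,\tJ^g_a(X),\qquad m\text{ odd}.
\label{odd}
\end{equation}

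\section{Reflection relations}

We fix $p$. A statement holds for \emph{generic} $a$ if at each level it holds for all but finitely many values of~$\rho$.

\begin{theorem}[Reflection property]\label{main}
For generic $a$ there is a unique linear automorphism $r_a$ of $\cA$, preserving every $\cA_n$, such that
\begin{equation}
J^h_a=J^{r_a(h)}_{-a},\qquad J^{\bar h}_a=J^{\overline{r_{-a}(h)}}_{-a}\qquad(h\in\cA).
\label{chiral}
\end{equation}
If $p$ is irrational, then moreover
\begin{equation}
\tJ^{h\bar h'}_a=\tJ_{-a}^{r_a(h)\overline{r_{-a}(h')}}\qquad(h,h'\in\cA).
\label{mixed}
\end{equation}
\end{theorem}

This is Theorem~3 of~\cite{FL} in the form in which it is proved there. Irrational $p$ is needed in that proof as well, since it divides by the numbers~$A^+_m$. The printed statement in~\cite{FL} has no tildes in (\ref{mixed}), whereas the proof in its Section~6 concerns the functions~$\tJ$. Later work~\cite{LP13} takes $\tJ$ as the definition of the form factors. The distinction matters: we show in the Appendix that (\ref{mixed}) is false without the tildes. In terms of the functions $J$, Eq.~(\ref{mixed}) reads
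$$
J^g_a=J^{g'}_{-a},\qquad g'=\ee^{\Omega}(r_a\otimes r_{-a})\ee^{-\Omega}g,
$$
which is the printed formula corrected by terms of lower levels.

We prove (\ref{chiral}) in Section~\ref{sec-one} and (\ref{mixed}) in Section~\ref{sec-two}. Genericity enters only through the following \emph{deformation argument}. Suppose that some vectors in a finite-dimensional space depend polynomially on $\rho^{-2}$ and are linearly independent at $\rho^{-2}=0$. Then one of their maximal minors is a nonzero polynomial, so they are independent for all but finitely many~$\rho$.

\section{Proof of the reflection property: one chirality}
\label{sec-one}

Consider sequences $F=(F_N)_{N\ge0}$, where $F_N$ is a symmetric rational function of $N$ variables, homogeneous of degree~$n$. Let $\cW_n$ be the space of those sequences that satisfy, for all $N$,
\begin{subequations}\label{W}
\begin{gather}
F_N(X)\prod_{i<j}(x_i+x_j)\ \text{ is a polynomial},
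\label{Wa}\\
\Res_{x=-y}F_{N+2}(X,x,y)=\ii y\sin\pi p\,\Bigl(\prod_if(x_i/y)-\prod_if(y/x_i)\Bigr)F_N(X),
\label{Wb}\\
F_{N+1}(X,0)=2\cos\pi a\cdot F_N(X).
\label{Wc}
\end{gather}
\end{subequations}

\begin{theorem}\label{iso}
For generic $a$ the map $\Phi_a:h\mapsto J^h_a$ is an isomorphism of $\cA_n$ onto~$\cW_n$.
\end{theorem}

The space $\cW_n$ is the same for $a$ and~$-a$. Hence Theorem~\ref{iso} shows that
\begin{equation}
r_a=\Phi_{-a}^{-1}\Phi_a
\label{rdef}
\end{equation}
is the unique solution of the first equation in~(\ref{chiral}). The second equation follows by~(\ref{inversion}).

To prove Theorem~\ref{iso} we check that $\Phi_a$ takes values in $\cW_n$, that it is injective, and that $\dim\cW_n\le\dim\cA_n$.

\subsection{Analytic properties and injectivity}

Let $h\in\cA_n$. The function $J^h_a(X)$ is symmetric and homogeneous of degree~$n$. Its product with $\prod_{i<j}(x_i^2-x_j^2)$ is an antisymmetric polynomial, hence divisible by $\prod_{i<j}(x_i-x_j)$. This gives~(\ref{Wa}).

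A variable equal to zero does not contribute to $P^h$ and multiplies $w_a$ by $\rho^{\pm1}$. This gives~(\ref{Wc}).

The pole of $J^h_a(X,x,y)$ at $x=-y$ comes from the terms in which $x$ and $y$ carry opposite signs. In these terms their contributions to $P^h$ cancel at $x=-y$, as do those to the power of~$\rho$. For the signs $(1,-1)$ the factor $f(x/y)$ has the residue $\ii y\sin\pi p$. Each $x_i$ is coupled to the pair by $f(x_i/y)$ if $\sigma_i=1$, and by $f(x/x_i)=f(x_i/y)$ if $\sigma_i=-1$. For the signs $(-1,1)$ the residue is opposite, and the coupling is $f(y/x_i)$ in both cases. Summing over $\sigma$ we get~(\ref{Wb}). Thus $J^h_a\in\cW_n$.

The function $\rho^{-n}J^h_a(x_1,\ldots,x_n)$ is a polynomial in~$\rho^{-2}$. Its constant term comes from $\sigma=(1,\ldots,1)$ and is obtained from $h$ by the substitution $c_{-m}\to S_m(x_1,\ldots,x_n)$. The first $n$ power sums of $n$ variables are algebraically independent. By the deformation argument, $\Phi_a$ is injective for generic~$a$.

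\subsection{Counting the solutions}

Let $F\in\cW_n$ and suppose that $F_k=0$ for all $k<N$. By (\ref{Wa}), (\ref{Wb}) and symmetry, $F_N$ is a polynomial. By (\ref{Wc}) it is divisible by $x_1\cdots x_N$. So $F_N$ is a linear combination of the monomial symmetric polynomials labelled by the partitions of $n$ into exactly $N$ parts.

There are no such partitions for $N>n$, so $F_0=\cdots=F_n=0$ implies $F=0$. Now impose the conditions $F_0=0,\ldots,F_n=0$ one after another. The condition $F_N=0$ lowers the dimension by at most the number of partitions of $n$ into $N$ parts. Summing over $N$ we obtain
$$
\dim\cW_n\le\dim\cA_n.
$$
This proves Theorem~\ref{iso} and the relations~(\ref{chiral}).

\subsection*{Example: the second level}

By the above and (\ref{Wc}), an element of $\cW_n$ is determined by its component~$F_n$. For $n=2$ we have
\begin{align*}
J^{c_{-1}^2}_a(x,y)&=4\cos^2\pi a\,(x+y)^2,\\
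J^{c_{-2}}_a(x,y)&=2\ii\sin2\pi a\,(x+y)^2+4\ii(\sin\pi p-\sin2\pi a)\,xy.
\end{align*}
The element $h_a=(c_{-2}-\ii c_{-1}^2\tan\pi a)/(\sin\pi p-\sin2\pi a)$ has the two-particle function $4\ii xy$, which does not depend on~$a$. Hence $J^{h_a}_a=J^{h_{-a}}_{-a}$ for any number of particles, in agreement with \cite[Sec.~4.4]{FL}.

\section{Proof of the reflection property: both chiralities}
\label{sec-two}

Let $p$ be irrational. We prove (\ref{mixed}) for $h'\in\cA_n$, and fix an odd integer $M>n$. The plan is to evaluate the chiral relation with $M$ extra variables close to zero. If their odd power sums vanish, they act as an antichiral element.

\subsection{Neutral sets}

Call a set of complex numbers $Y=(y_1,\ldots,y_M)$ \emph{neutral} if the $y_j^2$ are nonzero and distinct, and $S_m(Y)=0$ for all odd $m<M$.

The even power sums $S_2(Y),\ldots,S_{M-1}(Y)$ of a neutral set can take arbitrary values $s_2,\ldots,s_{M-1}$. Indeed, let $U(z)$ be the Taylor polynomial of order $M-1$ of $\exp(-\sum_{m\text{ even}}s_mz^m/m)$. The polynomial $Q(y)=y^MU(1/y)$ is odd. Take for $Y$ the roots of $Q(y)=v$, where $v\ne0$ is not a critical value of~$Q$. They are distinct, and $-y_j$ is never a root because $Q(-y_j)=-v$. The logarithm of the identity $\prod_j(1-y_jz)=U(z)-vz^M$ gives the required power sums.

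\subsection{Adding a neutral set}

For a neutral set $Y$ and $\tau\in\{\pm1\}^M$ put $D_m=\sum_j\tau_jy_j^m$. Define the formal series
\begin{equation}
K_\tau=\exp\sum_{m\ge1}(-t)^mb_mD_mc_{-m},\qquad
H_a=\sum_\tau w_a(Y,\tau)K_\tau=\sum_{k\ge0}t^kH_{a,k}(Y),
\label{Hdef}
\end{equation}
so that $H_{a,k}(Y)\in\cA_k$. We claim that for every $h\in\cA$
\begin{equation}
J^h_a(X,tY)=E\cdot\tJ_a^{h\overline{H_a}}(X)+O(t^M),\qquad
E=\exp\sum_{m\text{ even}}t^mb_mS_{-m}(X)S_m(Y).
\label{key}
\end{equation}

Consider the term of the left hand side with the signs $\sigma$ on $X$ and $\tau$ on~$tY$. By (\ref{bdef}), the pair $x_i$, $ty_j$ contributes to $w_a$ the factor
$$
\exp\sum_{m\ge1}b_m\Bigl(\frac{ty_j}{x_i}\Bigr)^m\epsilon_m,\qquad
\epsilon_m=\begin{cases}\sigma_i-\tau_j,&m\text{ odd},\\ 1-\sigma_i\tau_j,&m\text{ even}.\end{cases}
$$
Multiply over $i$ and~$j$. The summand $\sigma_i$ in $\epsilon_m$ produces terms proportional to $t^mS_m(Y)$ with odd $m$, which are $O(t^M)$. The summand $1$ produces~$E$. By (\ref{Pdef}), the summands containing $\tau_j$ produce $P^{\overline{K_\tau}}(X,\sigma)$. Thus
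\begin{equation}
w_a\bigl((X,tY),(\sigma,\tau)\bigr)=E\,w_a(X,\sigma)\,w_a(Y,\tau)\,P^{\overline{K_\tau}}(X,\sigma)+O(t^M).
\label{wsplit}
\end{equation}
Next, the variables $tY$ add $t^mD_m$ to $P^{c_{-m}}$ for even $m$, and $t^mS_m(Y)=O(t^M)$ for odd~$m$. Hence
\begin{equation}
P^h\bigl((X,tY),(\sigma,\tau)\bigr)=P^{h_\tau}(X,\sigma)+O(t^M),
\label{Psplit}
\end{equation}
where $h_\tau$ is obtained from $h$ by the shift $c_{-m}\to c_{-m}+t^mD_m$ of the even generators. Finally, for even $m$ the operator $b_m^{-1}\partial/\partial\bar c_{-m}$ multiplies $\overline{K_\tau}$ by $t^mD_m$. So Taylor's formula gives
$$
h_\tau\overline{K_\tau}=\ee^\Omega\bigl(h\overline{K_\tau}\bigr).
$$
Multiplying (\ref{wsplit}) by (\ref{Psplit}) and summing over $\sigma$ and $\tau$, we obtain~(\ref{key}).

\subsection{End of the proof}

Apply (\ref{key}) to both sides of $J^h_a(X,tY)=J^{r_a(h)}_{-a}(X,tY)$. The factor $E$ does not depend on $a$ and cancels. Compare the coefficients of $t^k$ and use~(\ref{odd}). The result is
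\begin{equation}
\tJ_a^{h\overline{u_a}}=\tJ_{-a}^{r_a(h)\overline{u_{-a}}},\qquad u_{\pm a}=\mu H_{\pm a,k}(Y)\in\cA_n,
\label{urel}
\end{equation}
where $0\le k\le n$, $Y$ is any neutral set, and $\mu$ is any monomial of level $n-k$ in the odd generators.

Take first $h=1$. We have $r_a(1)=1$, as the component $N=0$ shows. By (\ref{inversion}), Eq.~(\ref{urel}) then says that $\Phi_{-a}(u_a)=\Phi_a(u_{-a})$, that is, $u_{-a}=r_{-a}(u_a)$. Therefore (\ref{urel}) for arbitrary $h$ is the relation (\ref{mixed}) with $h'=u_a$.

It remains to see that the elements $u_a$ span~$\cA_n$. Each $\rho^{-M}u_a$ is a polynomial in~$\rho^{-2}$. Its constant term comes from $\tau=(1,\ldots,1)$, for which $D_m=S_m(Y)$, and equals
$$
\mu\sum_{2k_2+4k_4+\cdots=k}\ \prod_{m\text{ even}}\frac{(b_ms_mc_{-m})^{k_m}}{k_m!},\qquad s_m=S_m(Y).
$$
The numbers $s_m$ are arbitrary and $b_m\ne0$. So the span of these constant terms contains every monomial $\mu\prod c_{-m}^{k_m}$, and is the whole of~$\cA_n$. Choose a basis among them. By the deformation argument the corresponding elements $u_a$ form a basis for generic~$a$. Theorem~\ref{main} is proved.

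\section{Conclusion}

The reflection map exists because the chiral form factors are characterized by the conditions~(\ref{W}), in which $a$ appears only through $\cos\pi a$. This characterization holds for rational $p$ too, and it reduces the calculation of $r_a$ at level $n$ to a comparison of $n$-particle functions. The relation for two chiralities follows from the chiral one by~(\ref{key}), which also explains the origin of the contractions in~$\tJ$.

\appendix
\section{The contractions cannot be omitted}

This appendix is independent of the proof above. Let $\sin\pi p\,\sin2\pi a\ne0$. We show that there are no level-preserving linear automorphisms $r$, $r'$ of $\cA$ such that
\begin{equation}
J^{h\bar h'}_a=J_{-a}^{r(h)\overline{r'(h')}}\qquad\text{for all }h,h'\in\cA.
\label{false}
\end{equation}

Put $\langle g\rangle_a=\lim_{y\to-1}J^g_a(1,y)$. Writing the signs $\sigma$ as subscripts, we have
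$$
J^g_a(x,y)=\rho^2P^g_{++}+\rho^{-2}P^g_{--}+P^g_{+-}+P^g_{-+}
+\frac{2\ii xy\sin\pi p}{x^2-y^2}\,(P^g_{+-}-P^g_{-+}).
$$
Hence for even $m$
\begin{equation}
\langle c_{-m}\rangle_a=4\ii\sin2\pi a-2\ii m\sin\pi p.
\label{single}
\end{equation}
If $g$ is a product of $k$ even generators of $\cA$ and $l$ even generators of $\bar\cA$ with $k+l\ge2$, only the first two terms survive the limit:
\begin{equation}
\langle g\rangle_a=2^{k+l}\bigl((-1)^l\rho^2+(-1)^k\rho^{-2}\bigr).
\label{multiple}
\end{equation}
Since the odd power sums of $(1,-1)$ vanish, the bracket is zero on the ideal generated by the odd generators. We write $\equiv$ for equality modulo this ideal. The quotient of $\cA_4$ has the basis $c_{-4}$, $c_{-2}^2$. By (\ref{multiple}) the pairing $\langle h\bar h'\rangle_{\pm a}$ on it has the determinant
$$
64(\rho^2-\rho^{-2})^2-64(\rho^2+\rho^{-2})^2=-256,
$$
so it is nondegenerate.

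Suppose that (\ref{false}) holds. Then $r(1)r'(1)=1$, and after rescaling we may assume $r(1)=r'(1)=1$. We have $r(c_{-2})\equiv\lambda c_{-2}$ for some number~$\lambda$. Let $u=c_{-2}-c_{-4}$. By (\ref{multiple}), $\langle u\bar h'\rangle_{\pm a}=0$ for all $h'\in\cA_4$. Together with (\ref{false}) this shows that $r(u)-\lambda u$ is orthogonal to $r'(\cA_4)=\cA_4$ with respect to $\langle\cdot\rangle_{-a}$. But $r(u)-\lambda u\equiv\lambda c_{-4}-r(c_{-4})\in\cA_4$, so nondegeneracy gives $r(u)\equiv\lambda u$.

Now take $h'=1$ in~(\ref{false}). By (\ref{single}), $\langle u\rangle_{\pm a}=4\ii\sin\pi p\ne0$, so the choice $h=u$ gives $\lambda=1$. The choice $h=c_{-2}$ then gives $\langle c_{-2}\rangle_a=\langle c_{-2}\rangle_{-a}$, that is, $\sin2\pi a=0$. This is a contradiction.

\end{document}
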